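\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\I{\mathbb I}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Fisher--KPP free boundaries in stationary ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization, in every dimension, for the porous medium equation and the one-phase Stefan problem with a concave reaction of Fisher--KPP type. The coefficients are measurable, stationary and ergodic, with no mixing or symmetry hypothesis. The free boundaries converge in the Hausdorff distance to a front that moves by Huygens' principle with a deterministic convex Wulff shape. The speed of these fronts is not given by linearization at zero, and the obstacle to homogenization is that the Wulff shape may have corners. We remove it by showing that, although the equation is nonlinear, convex combinations of arrival times can be used as barriers.
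\end{abstract}

\keywords{stochastic homogenization, free boundary problem, porous medium equation, Stefan problem, Fisher--KPP reaction, Wulff shape}
\maketitle

\section{Introduction}

Given a stationary ergodic matrix field $A$ and reaction $g$, we study the equation
\begin{equation}\label{eq:eps}
u^\e_t=\e\,\dive\big(A(\tfrac x\e,\omega)\nabla w^\e\big)+\tfrac1\e\,g(\tfrac x\e,w^\e,\omega),\qquad w^\e=\Phi(u^\e),
\end{equation}
in $\R^d\times(0,\infty)$, for the two constitutive laws
\[
\text{(PM)}\quad \Phi(u)=u^m,\ \ m>1,\qquad\qquad\text{(St)}\quad \Phi(u)=(u-\ell)_+,\ \ \ell>0 .
\]
The reaction is concave in $w$, positive for $0<w<1$, and zero at $w=0$ and $w=1$. For both laws the state $w=1$ invades the state $w=0$, and the invaded region $\{w^\e>0\}$ has a free boundary.

Our main result (Theorem \ref{thm:main}) provides a deterministic convex body $\cS$ with the following property. If the region occupied initially is an open set $\Theta$, then almost surely the region occupied at time $t$ converges to $\Theta+t\cS$ as $\e\to0$.

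\subsection{Motivation}
Law (PM) gives the porous Fisher equation, a model for populations that disperse in response to crowding \cite{GM,Ar}. Law (St) is the weak formulation \cite{DG} of the invasion model of Du and Lin \cite{DL}. For $\e=1$ it reads
\[
w_t=\dive(A\nabla w)+g(x,w)\ \text{ in }\{w>0\},\qquad \ell\,w_t=A\nabla w\cdot\nabla w\ \text{ on }\partial\{w>0\}.
\]
Unlike the classical Fisher--KPP equation, both models give the population a well defined range. The basic question in a heterogeneous habitat is whether the edge of this range obeys a deterministic law of motion at large scales.

\subsection{Background and contributions}\hfill

\emph{Fronts with linear diffusion.} When $\Phi(u)=u$ and the reaction is of KPP type, propagation is governed by the linearization at $u=0$. This underlies the formula of G\"artner and Freidlin \cite{GF}. It also underlies homogenization in general stationary ergodic media, obtained through convex viscous Hamilton--Jacobi equations \cite{LS,KRV} or through Zlato\v s's virtual linearity \cite{Zl}.

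Less is known when the speed is not linearly determined. For ignition reactions in dimensions $d\le3$, Lin and Zlato\v s \cite{LZ} proved that a Wulff shape exists. They deduced homogenization when this shape has no corners, for instance in isotropic media. Zhang and Zlato\v s \cite{ZZ} replaced that hypothesis by a finite range of dependence.

The difficulty at a corner is that a flat front might move faster than the fronts from point sources would suggest. For nonconvex Hamilton--Jacobi equations, correctors are likewise available only at special slopes \cite{CS}, and homogenization can fail in stationary ergodic media \cite{Zi}.

\medskip
\emph{Fronts with a free boundary.} Spreading in homogeneous media is well understood for both laws; see \cite{Ar,DQZ} and \cite{DL,DG}. In heterogeneous media, the results on spreading speeds that we know of are one-dimensional or radial, an example being \cite{DLi}. Linearization is of no help. In (PM) the diffusion vanishes at $u=0$, and in (St) the speed depends on $\ell$.

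Without a reaction, a one-phase problem can be integrated in time to give an obstacle problem \cite{Du}. Kim and Mellet \cite{KM} homogenized the Hele-Shaw flow in this way. Guillen and Kim \cite{GK} treated a constant source in the positive phase, which leaves a memory term in the integrated equation, and controlled the free boundary by Harnack and non-degeneracy estimates. We use the same kind of integrated equation. In \eqref{eq:eps}, however, the memory term is nonlinear and acts at the scale of the oscillations.

\medskip
\emph{Contributions.} We prove homogenization for \eqref{eq:eps} in all dimensions under stationarity and ergodicity alone, with convergence of the free boundaries. To our knowledge this is new for $d\ge2$ even in periodic media.

The main step is a deterministic minimum principle (Theorem \ref{thm:min}). It compares the arrival time of one solution with a convex combination of the arrival times of others, and this allows us to handle corners. Its proof combines an infimal convolution in time with a majorization inequality of Hardy--Littlewood--P\'olya type \cite{HLP}. Infimal convolutions of supersolutions are familiar from convexity problems, as in \cite{ALL}. The passage from point sources to the limit equation follows the usual subadditive and viscosity scheme; compare \cite{AS,LZ}.

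\subsection{Outline of the paper}
Section \ref{sec:setting} contains the hypotheses, the two main theorems and the plan of the proof. Section \ref{sec:fb} shows that a point is saturated soon after the free boundary reaches it. The minimum principle is proved in Section \ref{sec:min}. Section \ref{sec:shape} constructs $\cS$, and Section \ref{sec:hom} completes the proof of homogenization.

\section{Reactive free boundary problems in stationary ergodic media}\label{sec:setting}

\subsection{Random media}
Let $(\sigma_y)_{y\in\R^d}$ be a jointly measurable, measure preserving, ergodic action of $\R^d$ on a probability space $(\Omega,\mathcal F,\mathbb P)$. Fix $0<\lambda\le\Lambda$.

\begin{hyp}\label{hyp:A}
The functions $A$ and $g$ are jointly measurable, and
\[
A(x+y,\omega)=A(x,\sigma_y\omega),\qquad g(x+y,z,\omega)=g(x,z,\sigma_y\omega).
\]
The matrix $A$ is symmetric, with $\lambda I\le A\le\Lambda I$.
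\end{hyp}

\begin{hyp}\label{hyp:g}
For all $x$ and $\omega$, the function $z\mapsto g(x,z,\omega)$ is concave on $[0,1]$ and vanishes at $0$ and $1$. In addition:
\begin{itemize}
\item[(PM)] $u\mapsto g(x,u^m,\omega)$ is $\Lambda$-Lipschitz, and $g\ge\lambda z^{1/m}(1-z)$;
\item[(St)] $g$ and $g_z$ are $\Lambda$-Lipschitz in $z$, and $g\ge\lambda z(1-z)$.
\end{itemize}
\end{hyp}

Constants depending only on $d,\lambda,\Lambda$ and on $m$ or $\ell$ are called \emph{universal}, and $c,C$ denote positive universal constants. We usually omit $\omega$, and we write $L=\dive(A\nabla\,\cdot\,)$.

Put $\beta(0)=0$, and for $z>0$ put $\beta(z)=z^{1/m}$ in case (PM) and $\beta(z)=z+\ell$ in case (St). If $w=\Phi(u)$, then $u\ge\beta(w)$, with equality when $w>0$. Also $0\le g(x,z)\le\Lambda\beta(z)$.

\subsection{Weak solutions}
The change of variables $(x,t)\mapsto(x/\e,t/\e)$ turns \eqref{eq:eps} into
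\begin{equation}\label{eq:one}
u_t=Lw+g(x,w),\qquad w=\Phi(u).
\end{equation}

\begin{DEF}
A \emph{solution} with data $u_0$ is a function $0\le u\le\beta(1)$, weakly continuous in $t\ge0$ with $u(\cdot,0)=u_0$, such that $w\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ and \eqref{eq:one} holds in distributions. We also refer to $w$ as the solution.
\end{DEF}

We use two standard facts.
\begin{itemize}
\item[(F1)] Weak sub- and supersolutions in a bounded cylinder are ordered if their data on the parabolic boundary are ordered. Every measurable $0\le u_0\le\beta(1)$ has a minimal solution, namely the increasing limit of the solutions with zero lateral data in large balls. See \cite{AL,Ot,Va,DG}.
\item[(F2)] If $u_t=L\Phi(u)+h$ in a cylinder, with $u\ge0$ and $h$ bounded, then $\Phi(u)$ is continuous away from the parabolic boundary. Its modulus of continuity depends only on the bounds, on universal constants, and on the distance to that boundary. In case (PM) this is a H\"older modulus. See \cite{DB,DF,DGV}.
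\end{itemize}
For $L$ we use the local maximum principle, the weak Harnack inequality and the H\"older estimate \cite[Theorems 8.17, 8.18, 8.22]{GT}.

\begin{DEF}
The \emph{arrival time} and the \emph{time integral} of a solution are
\[
T(x)=\inf\{t>0: w(x,t)>0\},\qquad P(x,t)=\int_0^t w(x,s)\,ds .
\]
\end{DEF}

In an open set where $u_0=0$, we extend $u$, $w$ and $P$ by zero to $t<0$. The extension solves \eqref{eq:one} there, so $w$ is continuous across $t=0$. In such a set we have, for every $t$,
\begin{equation}\label{eq:int}
LP(\cdot,t)=u(\cdot,t)-\int_{-\infty}^t g(\cdot,w(\cdot,s))\,ds .
\end{equation}

Fix a universal $R_0\ge1$ such that the first Dirichlet eigenvalue of $-L$ in every ball of radius $R_0$ is at most $\lambda/4$. Let $\phi_y$ be the first eigenfunction of $B_{R_0}(y)$, normalized by $\max\phi_y=1/2$ and extended by zero. Then $L\phi_y\ge-\frac\lambda4\phi_y$ in $\R^d$. The local maximum principle gives $\|\phi_y\|_2\ge c$, and Harnack's inequality then gives $\phi_y(y)\ge c$.

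By Assumption \ref{hyp:g}, the function $\beta(a(t)\phi_y)$ is a subsolution of \eqref{eq:one} whenever $0<a\le1$ and $0\le a'\le\frac\lambda4a$. So every solution satisfies, for $\delta\in(0,1]$,
\begin{equation}\label{eq:grow}
w(\cdot,t)\ge\delta\ \text{ in }B_{R_0}(y)\quad\Longrightarrow\quad w(\cdot,s)\ge\phi_y\ \text{ for all }s\ge t+\tfrac4\lambda\log\tfrac1\delta .
\end{equation}

\begin{DEF}
A \emph{source solution} is the minimal solution with data $\beta(\phi_{y_1}+\dots+\phi_{y_n})$, where $n\ge1$ and the balls $B_{R_0}(y_j)$ are disjoint. For a single source $y$ we denote it by $w^y$, and its arrival time by $T^y$.
\end{DEF}

These data are stationary subsolutions, so source solutions are nondecreasing in time.

\subsection{Main results}

\begin{thm}\label{thm:main}
Under Assumptions \ref{hyp:A} and \ref{hyp:g}, there is a deterministic, convex, positively $1$-homogeneous function $\mu$, with $c|x|\le\mu(x)\le C|x|$, such that the following holds almost surely.

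Let $\Theta\subset\R^d$ be any nonempty open set, let $\delta\in(0,1]$, and put
\[
D(x)=\inf_{y\in\Theta}\mu(x-y).
\]
Let $u^\e$ be solutions of \eqref{eq:eps} with $\Phi(u_0^\e)\ge\delta$ in $\Theta$ and $u_0^\e=0$ outside $\Theta$. Then, in $\R^d\times(0,\infty)$:
\begin{enumerate}
\item $w^\e\to1$ uniformly on compact subsets of $\{t>D(x)\}$;
\item on each compact subset of $\{t<D(x)\}$ we have $w^\e\equiv0$ for all small $\e$;
\item the free boundaries $\partial\{w^\e>0\}$ converge to $\{t=D(x)\}$, locally in the Hausdorff distance.
\end{enumerate}
\end{thm}

With $\cS=\{\mu\le1\}$ we have $\{D<t\}=\Theta+t\cS$. In particular, a flat front with unit normal $\nu$ has the deterministic speed $\max_{x\in\cS}x\cdot\nu$.

The second theorem holds for each fixed $\omega$ and does not use stationarity.

\begin{thm}\label{thm:min}
Let $U$ be a bounded open set. Let $w$ be a solution and $w_1,\dots,w_N$ source solutions, all with data vanishing in a neighborhood of $\overline U$. Denote their arrival times by $T,T_1,\dots,T_N$. Given $\theta_i>0$ with $\sum_i\theta_i<1$, put
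\[
\overline T=\sum_{i=1}^N\theta_iT_i,\qquad \rho=\log\Big(2+\max_i\sup_{\overline U}T_i\Big).
\]
Then, whenever $B_1(x_0)\subset U$,
\[
T(x_0)-\overline T(x_0)\ \ge\ \inf_{\partial U}\,(T-\overline T)-C\rho .
\]
\end{thm}

\subsection{Examples}
Let $r(x,\omega)$ be stationary and bounded between two positive constants.

\begin{ex}\emph{Porous Fisher equations.}
The logistic reaction $r\,u(1-u)$ corresponds to $g=r(z^{1/m}-z^{2/m})$. It satisfies Assumption \ref{hyp:g} for $1<m\le3$, which includes the classical case $m=2$. For $m>3$ this $g$ is not concave, and our theorem does not apply. The reactions $r(u-u^m)$ and $r\,u(1-u^m)$ are admissible for every $m>1$.
\end{ex}

\begin{ex}\emph{The Du--Lin model.}
In case (St), the logistic reaction $g=r\,z(1-z)$ is admissible for every $\ell>0$.
\end{ex}

Periodic coefficients are covered by taking $\Omega$ to be a torus.

\subsection{Strategy}
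Subadditivity shows that $\e T^{y/\e}(x/\e)\to\mu(x-y)$, and comparison with point sources then gives Theorem \ref{thm:main}(1). For part (2) we must show that no front moves too fast. This calls for barriers whose arrival times are nearly affine, with any prescribed slope in the interior of
\[
\cK=\{p\in\R^d: p\cdot x\le\mu(x)\text{ for all }x\}.
\]
Point sources supply only the slopes $\nabla\mu(\xi)$. If $\cS$ has a corner, then $\cK$ has a flat face, and these slopes miss the relative interior of that face. Their closed convex hull is nevertheless all of $\cK$, so Theorem \ref{thm:min} supplies the missing barriers.

To prove Theorem \ref{thm:min} we average the time integrals $P_i$, evaluated at different times $t_i$ at which all the $w_i$ have the same value. The nonlinear term $\beta(w_i)$ in \eqref{eq:int} is then the same for every $i$. The concavity of $g$ controls the memory term.

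\section{Estimates near the free boundary}\label{sec:fb}

\subsection{Non-degeneracy}

\begin{lem}\label{lem:core}
Let $\gamma\in(0,1)$ and $a>0$. If $Q\ge0$ satisfies $LQ\ge aQ^\gamma$ in $B_{3/4}$, and $\sup Q$ is small enough in terms of $a,\gamma$ and universal constants, then $Q=0$ in $B_{1/2}$.
\end{lem}

\begin{proof}
Let $r_j=\frac12+2^{-j-2}$ and $M_j=\sup_{B_{r_j}}Q$. Take a cutoff $\zeta$ supported in $B_{r_j}$ and equal to $1$ on the ball of radius $(r_j+r_{j+1})/2$. Testing with $\zeta^2Q$ gives $a\int\zeta^2Q^{1+\gamma}\le C\int|\nabla\zeta|^2Q^2$. Since $Q$ is a subsolution,
\[
M_{j+1}^2\le C2^{dj}\int\zeta^2Q^2\le C2^{dj}M_j^{1-\gamma}\int\zeta^2Q^{1+\gamma}\le Ca^{-1}2^{(d+2)j}M_j^{3-\gamma}.
\]
As $3-\gamma>2$, we get $M_j\to0$ if $M_0$ is small.
\end{proof}

From now on $k=\Lambda+1$.

\begin{lem}\label{lem:nondeg}
There is a universal $\delta_1>0$ with the following property. Let $0\le u\le\beta(1)$ vanish for $t\le0$ and solve $u_t=Lw+h$ in $B_1\times(-\infty,t_1]$, where $w=\Phi(u)$ and $0\le h\le\Lambda u$. If
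\[
Q(x):=\int_{-\infty}^{t_1}e^{k(t_1-s)}w(x,s)\,ds\le\delta_1\quad\text{in }B_1,
\]
then $u=0$ in $B_{1/2}\times(-\infty,t_1]$.
\end{lem}

\begin{proof}
Multiplying the equation by $e^{k(t_1-s)}$ and integrating in $s$ gives
\[
LQ\ge u(\cdot,t_1)+J,\qquad J(x)=\int_{-\infty}^{t_1}e^{k(t_1-s)}u(x,s)\,ds .
\]

In case (PM), (F2) says that $u$ is uniformly $\alpha$-H\"older in $B_{3/4}\times(-\infty,t_1]$, for a universal $\alpha$. Hence $M(x)=\sup_{s\le t_1}u(x,s)$ satisfies $J\ge cM^{1+1/\alpha}$ in $B_{3/4}$. Since $Q\le M^{m-1}J$, we obtain $J\ge cQ^\gamma$ for a universal $\gamma<1$.

In case (St), positivity of $w$ at a point persists in time. To see this, compare with $\beta(ae^{-bt}\chi)$, where $\chi$ is the first eigenfunction of a small ball, $b$ is its eigenvalue and $a>0$ is small. Thus $u(\cdot,t_1)\ge\ell\,\I_{\{Q>0\}}\ge\ell Q^{1/2}$.

In both cases Lemma \ref{lem:core} gives $w=0$ in $B_{1/2}\times(-\infty,t_1]$. In that set $u_t\le\Lambda u$, so $u=0$.
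\end{proof}

Applying the lemma on successive time intervals of small universal length, we find that every solution satisfies
\begin{equation}\label{eq:speed}
T(x)\ge c\,\mathrm{dist}(x,\mathrm{supp}\,u_0)-C .
\end{equation}

\subsection{Spreading of source solutions}

\begin{lem}\label{lem:spread}
Let $w$ be a source solution.
\begin{itemize}
\item[(a)] If $w(x,t)\ge\delta>0$ and $t\ge1$, then $w(\cdot,s)\ge\phi_y$ for all $y$ and all $s\ge t+C_\delta+C|x-y|$.
\item[(b)] If $w(\cdot,t)\ge\phi_x$, then $1-w(x,t+s)\le Ce^{-cs}$ for all $s>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By (F2) and monotonicity, $w\ge\delta/2$ at all times after $t$ in a ball around $x$ whose radius depends only on $\delta$. The function $Q=\int_t^{t+s}w$ satisfies $LQ\le\beta(1)$. The weak Harnack inequality therefore gives
\[
s\,w(\cdot,t+s)\ge Q\ge c_\delta s-C\quad\text{in }B_{R_0+1}(x).
\]
Take $s=2C/c_\delta$ and apply \eqref{eq:grow}. This proves the claim for $|y-x|\le1$. Since $\phi_y(y)\ge c$, we can iterate with a universal $\delta$.

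(b) Let $x=0$. We may assume that $s$ is large. By (a), $w\ge c$ in $B_R\times[t+s/2,\infty)$ with $R=cs$. The equation is uniformly parabolic there, and $v=1-w$ satisfies $g(\cdot,w)\ge cv$. The quantity $E=\int_w^1(1-z)\beta'(z)\,dz$ is comparable to $v^2$.

Test the equation with $v\zeta^2$, where $\zeta(y)=(e^{-\eta|y|}-e^{-\eta R})_+$. Since $|\nabla\zeta|\le\eta\zeta+\eta e^{-\eta R}$, a small universal $\eta$ gives
\[
\frac d{dt}\int E\zeta^2\le C\int v^2|\nabla\zeta|^2-c\int v^2\zeta^2\le-c\int E\zeta^2+CR^de^{-2\eta R}.
\]
So $\int_{B_1}v(\cdot,t+s)^2\le Ce^{-cs}$. The De Giorgi--Nash H\"older estimate turns this into the pointwise bound.
\end{proof}

\subsection{The width of the front}

\begin{prop}\label{prop:width}
Let $w$ be a source solution and $x\in\R^d$. Then $w(\cdot,t)\ge\phi_x$ for $t\ge T(x)+C\log(2+T(x))$. Consequently, for all $t$ and $x'$,
\begin{align}
P(x,t)&\ge t-T(x)-C\log(2+T(x)),\label{eq:Plow}\\
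T(x')&\le T(x)+C\log(2+T(x))+C|x-x'|.\label{eq:Tlip}
\end{align}
\end{prop}

\begin{proof}
Let $x=0$ and $t_0=T(0)+1$, so that $w(0,t_0)>0$. Put $R=C_1\log(2+t_0)$. By Lemma \ref{lem:spread}, all the assertions follow if $w(\cdot,t_0+R)\ge\delta$ somewhere in $B_R$, for some universal $\delta<1/2$ and $C_1$. Suppose instead that
\[
w<\delta\quad\text{in }B_R\times[0,t_0+R].
\]
Then $B_R$ contains none of the balls $B_{R_0}(y_j)$. So $u_0=0$ in $B_{R/2}$ if $C_1$ is large.

\smallskip
\emph{Case (PM).} Let $\chi$ be the first eigenfunction of $B_3$, with maximum $1$. Then $L\chi\ge-C\chi$ in $\R^d$, and $\chi\ge c$ in $B_{5/2}$. For small $\delta$ and $t\le t_0+R$,
\[
\frac d{dt}\int u\chi\ge\int\big(g(\cdot,w)-Cw\big)\chi\ge\frac\lambda4\int u\chi .
\]
Since $u\le1$, this forces $\int u(\cdot,t_0)\chi\le Ce^{-\lambda R/4}$. By H\"older continuity and monotonicity, $u\le Ce^{-cR}$ in $B_2\times[0,t_0]$.

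Let $n=\lceil t_0\rceil$. The rescaled functions $n^{2/(m-1)}u(y+\cdot/n,\,\cdot\,)$ solve equations of the form in Lemma \ref{lem:nondeg}, with the same ellipticity constants. If $B_{1/n}(y)\subset B_2$, they are at most $Cn^{2/(m-1)}e^{-cR}$ in $B_1\times[0,t_0]$. This bound is as small as we like when $C_1$ is large.

By that lemma, if $u$ vanishes in $B_\varrho$ at some time, with $1\le\varrho\le2$, then it vanishes in $B_{\varrho-1/n}$ for one more unit of time, or until $t_0$. After $n$ steps we get $u(\cdot,t_0)=0$ in $B_1$, a contradiction.

\smallskip
\emph{Case (St).} Put $r=g_z(\cdot,0)\in[\lambda,\Lambda]$, so that $rz-\Lambda z^2\le g\le rz$. Write $P=P(\cdot,t_0)$. Monotonicity gives $P\le t_0\,w(\cdot,t_0)$. By \eqref{eq:int},
\begin{equation}\label{eq:St}
\ell\,\I_{\{P>0\}}-rP\le LP\le1+\ell\quad\text{in }B_{R/2}.
\end{equation}
Let $O=\{P>0\}\cap B_{R/2}$. We claim that there are $\psi\in H^1_0(O)$ and a universal $\kappa>0$, independent of $\delta$, such that
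\begin{equation}\label{eq:unstable}
0\le\psi\le P,\qquad\|\psi\|_2\ge c,\qquad\int\big(r\psi^2-A\nabla\psi\cdot\nabla\psi\big)\ge\kappa\|\psi\|_2^2 .
\end{equation}

By \eqref{eq:St} and Harnack's inequality, there is a universal $M$ such that $P(y)>M$ with $y\in B_{R/4}$ implies $P\ge1$ in $B_{R_0}(y)$. If such a $y$ exists, take $\psi=\phi_y$.

Otherwise $P\le M$ in $B_{R/4}$. Since $P(0)>0$, Lemma \ref{lem:core} and \eqref{eq:St} give $\sup_{B_1}P\ge c$. The H\"older estimate then gives $\|P\|_{L^2(B_2)}\ge c$. Take $\psi=P\zeta$ with $\zeta(y)=(e^{-\eta|y|}-e^{-\eta R/4})_+$. Testing \eqref{eq:St} with $P\zeta^2$ yields
\begin{align*}
\int\big(r\psi^2-A\nabla\psi\cdot\nabla\psi\big)&\ge\ell\int P\zeta^2-\Lambda\int P^2|\nabla\zeta|^2\\
&\ge\Big(\frac\ell M-2\Lambda\eta^2\Big)\|\psi\|_2^2-CR^de^{-\eta R/2}.
\end{align*}
Choosing $\eta$ small and then $C_1$ large proves \eqref{eq:unstable}.

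Now take $\delta\le\kappa/(2\Lambda)$, and let $H$ be the operator $L+r-\kappa/2$ in $O$ with Dirichlet conditions. In $O\times(t_0,t_0+R)$ we have $w>0$, hence $u=w+\ell$ and $w_t\ge(L+r-\kappa/2)w$. The maximum principle gives $w(\cdot,t_0+R)\ge t_0^{-1}e^{RH}\psi$. By the spectral theorem, Jensen's inequality and \eqref{eq:unstable},
\[
CR^{d/2}\|\psi\|_2\ge\int w(\cdot,t_0+R)\,\psi\ge t_0^{-1}\langle e^{RH}\psi,\psi\rangle\ge t_0^{-1}e^{\kappa R/2}\|\psi\|_2^2 .
\]
This is false for large $C_1$.
\end{proof}

\section{A minimum principle for arrival times}\label{sec:min}

We work in the setting of Theorem \ref{thm:min}, and denote the time integrals by $P,P_1,\dots,P_N$. To make the barrier strictly positive we add one more profile, independent of $x$:
\[
w_0(t)=\min(e^t,1),\qquad P_0(t)=\int_{-\infty}^tw_0(s)\,ds .
\]
It satisfies $t\le P_0(t)\le e^t$. Moreover, for a universal $C_0$,
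\begin{equation}\label{eq:tail}
\int_{-\infty}^tg(x,w_0(s))\,ds=\int_0^{w_0(t)}\frac{g(x,z)}z\,dz\le C_0\,\beta(w_0(t)).
\end{equation}
Fix $0<\theta_0\le1/(k+1)$ such that $\vartheta:=C_0\theta_0+\sum_{i\ge1}\theta_i<1$. For $x\in\overline U$ and $t\in\R$, define
\[
\overline P(x,t)=\min\Big\{\sum_{i=0}^N\theta_iP_i(x,t_i)\ :\ t_i\in\R,\ \ \sum_{i=0}^N\theta_it_i=t\Big\}.
\]
Each $P_i$ is nonnegative, and by \eqref{eq:Plow} it tends to infinity with $t$, uniformly on $\overline U$. So the minimum is attained and $\overline P$ is continuous. Since $P_0>0$, we have $\overline P>0$.

\begin{lem}\label{lem:comp}
Let $a\in\R$. If $P(x,t)<\overline P(x,t-a)$ on $\partial U\times\R$, then the same inequality holds on $\overline U\times\R$.
\end{lem}

\begin{proof}
The inequality holds for $t\le0$. If it fails somewhere, there is a first time $t^*$ at which equality occurs, at a point $x^*\in U$. Let $t_0,\dots,t_N$ attain the minimum that defines $\overline P(x^*,t^*-a)$. Then
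\begin{equation}\label{eq:touch}
P\Big(x,\,a+\sum_{i=0}^N\theta_is_i\Big)\le\sum_{i=0}^N\theta_iP_i(x,s_i)\qquad\text{for all }x\in U\text{ and }s_i\le t_i,
\end{equation}
with equality when $x=x^*$ and $s_i=t_i$ for all $i$.

\smallskip
\emph{Step 1: the values at the contact point.} The $P_i$ are $C^1$ in time. By the Lagrange multiplier rule, the numbers $w_i(x^*,t_i)$ have a common value $z^*$, and $z^*=w_0(t_0)>0$. Decreasing $s_0$ slightly in \eqref{eq:touch} shows that $w(x^*,t^*)\ge z^*$.

\smallskip
\emph{Step 2: the accumulated reaction.} We claim that every continuous concave $G\ge0$ on $[0,1]$ with $G(0)=0$ satisfies
\begin{equation}\label{eq:major}
\int_{-\infty}^{t^*}G(w(x^*,s))\,ds\le\sum_{i=0}^N\theta_i\int_{-\infty}^{t_i}G(w_i(x^*,s))\,ds .
\end{equation}
For $G(z)=z$ the two sides are equal. Consider next $G(z)=\min(z,b)$ with $b>0$.

If $b\ge z^*$, the right side is $P(x^*,t^*)$, because the $w_i$ are nondecreasing in time. So \eqref{eq:major} holds.

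If $b<z^*$, choose $s_i<t_i$ with $w_i(x^*,s_i)=b$, and put $\bar s=a+\sum\theta_is_i$. By \eqref{eq:touch}, the right side of \eqref{eq:major} equals
\begin{align*}
\sum_{i=0}^N\theta_i\big[P_i(x^*,s_i)+b(t_i-s_i)\big]&\ge P(x^*,\bar s)+b(t^*-\bar s)\\
&\ge\int_{-\infty}^{t^*}\min(w(x^*,s),b)\,ds .
\end{align*}

A piecewise linear concave $G$ with $G(0)=0$ is a linear function plus a nonnegative combination of functions $\min(z,b)$. A general $G$ is the increasing limit of its dyadic interpolants. This proves \eqref{eq:major}.

\smallskip
\emph{Step 3: the equation near the contact point.} Freeze the times, and put
\[
Z(x)=\sum_{i=0}^N\theta_iP_i(x,t_i)-P(x,t^*).
\]
Then $Z\ge0$ in $U$ and $Z(x^*)=0$. By Step 1, the functions $w(\cdot,t^*)$ and $w_i(\cdot,t_i)$ are positive near $x^*$. There, \eqref{eq:int} and \eqref{eq:tail} give
\begin{align*}
LZ(x)\le\ &C_0\theta_0\beta(z^*)+\sum_{i=1}^N\theta_i\beta(w_i(x,t_i))-\beta(w(x,t^*))\\
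&+\int_{-\infty}^{t^*}g(x,w(x,s))\,ds-\sum_{i=0}^N\theta_i\int_{-\infty}^{t_i}g(x,w_i(x,s))\,ds .
\end{align*}
On the right, replace $w(x,\cdot)$ and $w_i(x,\cdot)$ by $w(x^*,\cdot)$ and $w_i(x^*,\cdot)$, leaving the first argument of $g$ unchanged. The error tends to zero as $x\to x^*$. Indeed, $w,w_1,\dots,w_N$ are continuous and vanish for negative times, and the functions $g(x,\cdot)$ are equicontinuous.

Applying \eqref{eq:major} with $G=g(x,\cdot)$, we obtain
\[
LZ\le-\tfrac12(1-\vartheta)\beta(z^*)<0\quad\text{a.e. near }x^*.
\]
By the strong minimum principle, $Z$ vanishes near $x^*$. This contradicts $LZ<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
From \eqref{eq:Plow} and $P_0(t)\ge t$ we get a lower bound for $\overline P$. The choice $t_i=T_i(x)$ for $i\ge1$ gives an upper bound. Together,
\begin{equation}\label{eq:two}
t-\overline T(x)-C\rho\ \le\ \overline P(x,t)\ \le\ \exp\Big(\frac{t-\overline T(x)}{\theta_0}\Big).
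\end{equation}
Take a real number $b\le\inf_{\partial U}(T-\overline T)$, and let $a=b-C\rho-1$, with $C$ as in \eqref{eq:two}. For $x\in\partial U$, the number $\overline P(x,t-a)$ is positive and is at least $t-T(x)+1$. On the other hand, $P(x,t)\le(t-T(x))_+$. So Lemma \ref{lem:comp} applies.

Let $t_1=a+\inf_{B_1(x_0)}\overline T-C_2$, where $C_2>0$. The lemma and \eqref{eq:two} give
\[
P(x,s)\le e^{-C_2}e^{-(k+1)(t_1-s)}\qquad\text{for }x\in B_1(x_0),\ s\le t_1 .
\]
Integrating by parts,
\[
\int_{-\infty}^{t_1}e^{k(t_1-s)}w\,ds=P(\cdot,t_1)+k\int_{-\infty}^{t_1}e^{k(t_1-s)}P\,ds\le(1+k)e^{-C_2}
\]
in $B_1(x_0)$. For a universal $C_2$, Lemma \ref{lem:nondeg} yields $T(x_0)\ge t_1$. Finally, \eqref{eq:Tlip} gives $\inf_{B_1(x_0)}\overline T\ge\overline T(x_0)-C\rho$.
\end{proof}

\section{Convergence of the point source solutions}\label{sec:shape}

Define the travel time
\[
\tau(y,x)=\inf\{t>0: w^y(\cdot,t)\ge\phi_x\}.
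\]
It is a random variable with $\tau(y+z,x+z,\omega)=\tau(y,x,\sigma_z\omega)$. By comparison, $\tau(y,z)\le\tau(y,x)+\tau(x,z)$. From \eqref{eq:speed}, Lemma \ref{lem:spread} and Proposition \ref{prop:width},
\begin{gather}
c|x-y|-C\le T^y(x)\le\tau(y,x)\le C(1+|x-y|),\label{eq:tau1}\\
\tau(y,x)\le T^y(x)+C\log(2+|x-y|).\label{eq:tau2}
\end{gather}
Subadditivity and \eqref{eq:tau1} imply
\begin{equation}\label{eq:tau3}
|\tau(y,x)-\tau(y',x')|\le C(1+|x-x'|+|y-y'|).
\end{equation}

\begin{prop}\label{prop:shape}
There is a deterministic, convex, positively $1$-homogeneous $\mu$, with $c|x|\le\mu(x)\le C|x|$, such that almost surely
\[
\lim_{\e\to0}\e\,\tau(y/\e,x/\e)=\lim_{\e\to0}\e\,T^{y/\e}(x/\e)=\mu(x-y),
\]
locally uniformly in $(x,y)$.
\end{prop}

\begin{proof}
For $\xi\in\mathbb Q^d$, Kingman's theorem shows that $\tau(0,n\xi)/n$ converges almost surely and in $L^1$. By \eqref{eq:tau3} the limit is invariant under every $\sigma_z$, so it is a constant $\mu(\xi)$. Taking expectations shows that $\mu$ is subadditive.

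By \eqref{eq:tau1} and \eqref{eq:tau3}, $\mu$ extends to a Lipschitz function with the stated properties, and almost surely $\e\tau(0,x/\e)\to\mu(x)$ locally uniformly.

To move the source, fix $R$ and a small $\eta>0$. By Egorov's theorem, the convergence on $\{|x|\le2R\}$ is uniform in $\omega$ on an event $E$ with $\mathbb P(E)>1-\eta$. By the ergodic theorem, almost surely and for small $\e$, each point of $B_{R/\e}$ is within $CR\eta^{1/d}/\e$ of some $z\in B_{R/\e}$ with $\sigma_z\omega\in E$. With \eqref{eq:tau3} this gives
\[
\limsup_{\e\to0}\sup_{x,y\in B_R}|\e\tau(y/\e,x/\e)-\mu(x-y)|\le CR\eta^{1/d}.
\]
Let $\eta\to0$ and then $R\to\infty$, along sequences. The statement for $T^y$ follows from \eqref{eq:tau1} and \eqref{eq:tau2}.
\end{proof}

In one case, which includes the classical porous Fisher equation, $\mu$ is determined by a linear problem.

\begin{cor}
In case (PM), suppose the reaction is $r(u-u^m)$ with a constant $r>0$. Let $\Psi$ be the bounded solution of $r\Psi-L\Psi=\phi_0^{1/m}$ in $\R^d$. Then almost surely
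\[
\mu(x)=-\frac1r\lim_{\e\to0}\e\log\Psi(x/\e).
\]
\end{cor}

\begin{proof}
Here $(e^{-rt}u)_t=e^{-rt}(Lw-rw)$, so $\Psi=\int_0^\infty e^{-rt}w^0\,dt$. Hence $ce^{-r\tau(0,x)}\le r\Psi(x)\le e^{-rT^0(x)}$, and Proposition \ref{prop:shape} applies.
\end{proof}

For $A=I$ this gives $\mu(x)=|x|/\sqrt r$. When $m=2$, it agrees with the speed $\sqrt r$ of the sharp traveling wave in \cite{Ar}.

\section{Homogenization}\label{sec:hom}

Fix an $\omega$ for which the conclusion of Proposition \ref{prop:shape} holds, and let $\Theta$ and $u^\e$ be as in Theorem \ref{thm:main}. Define
\[
T^\e(x)=\inf\{t>0: w^\e(x,t)>0\},\qquad T_*(x)=\liminf_{\e\to0,\ x'\to x}T^\e(x').
\]
The function $T_*$ is nonnegative and lower semicontinuous.

\subsection{The invaded region}
Let $y\in\Theta$. For small $\e$ we have $B_{\e R_0}(y)\subset\Theta$. By \eqref{eq:grow} and comparison,
\[
w^\e(x,t)\ge w^{y/\e}\big(x/\e,\ t/\e-C_\delta\big)\qquad\text{for }t>\e C_\delta .
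\]
By Proposition \ref{prop:shape} and Lemma \ref{lem:spread}(b), the right side tends to $1$ locally uniformly in $\{t>\mu(x-y)\}$. As $y$ ranges over $\Theta$, these open sets cover $\{t>D(x)\}$. This proves Theorem \ref{thm:main}(1). In particular, $T_*\le D$.

\subsection{The limiting arrival time}

\begin{lem}\label{lem:visc}
If $\psi\in C^1$ and $T_*-\psi$ has a local minimum at $x_0\notin\overline\Theta$, then $\nabla\psi(x_0)$ is not an interior point of $\cK$.
\end{lem}

\begin{proof}
Suppose that $p=\nabla\psi(x_0)$ is an interior point. The set $\cK=\partial\mu(0)$ is the closed convex hull of the gradients of $\mu$ at its points of differentiability \cite[Theorem 25.6]{Ro}. So its interior points lie in the convex hull itself. Apply this to $p/(1-2\gamma)$, for a small $\gamma>0$. We obtain unit vectors $\xi_i$ and weights $\theta_i>0$ with
\[
p=\sum_{i=1}^n\theta_i\nabla\mu(\xi_i),\qquad\sum_{i=1}^n\theta_i=1-2\gamma .
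\]
Put $y_i=x_0-\xi_i$ and $h(x)=\sum_i\theta_i\mu(x-y_i)$. Then $h$ is differentiable at $x_0$, with gradient $p$. Hence
\begin{equation}\label{eq:flat}
\min_{\partial B_r(x_0)}(T_*-h)\ge(T_*-h)(x_0)-o(r)\qquad\text{as }r\to0 .
\end{equation}

Fix $r<\min\{1/2,\mathrm{dist}(x_0,\Theta)\}$. We apply Theorem \ref{thm:min} in $U=B_{r/\e}(x_0/\e)$ to the solution $w^\e(\e\,\cdot,\e\,\cdot)$ of \eqref{eq:one}. For $i\le n$ we take $w_i=w^{y_i/\e}$, with weight $\theta_i$.

We add a source solution $w_{n+1}$ with weight $\gamma$. Its sources form a maximal $2R_0$-separated subset of the sphere of radius $r/\e+R_0+1$ centered at $x_0/\e$. By Lemma \ref{lem:spread} and \eqref{eq:speed}, its arrival time satisfies
\[
T_{n+1}\le C\ \text{ on }\partial U,\qquad T_{n+1}\ge cr/\e-C\ \text{ in }B_{r/(2\e)}(x_0/\e).
\]
The weights add up to $1-\gamma$. All the $T_i$ are $O(1/\e)$ on $\overline U$, so $\e\rho\to0$.

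Choose a sequence $\e\to0$ and points $x_\e\to x_0$ with $T^\e(x_\e)\to T_*(x_0)$. Apply Theorem \ref{thm:min} at $x_\e/\e$, multiply by $\e$, and use Proposition \ref{prop:shape}. In the limit,
\[
(T_*-h)(x_0)-c\gamma r\ \ge\ \min_{\partial B_r(x_0)}(T_*-h).
\]
For small $r$ this contradicts \eqref{eq:flat}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
We show that $T_*\ge D$. Suppose that $T_*(x_1)<D(x_1)$, and let $D_1=\min\{D,D(x_1)\}$. This function is bounded and vanishes on $\overline\Theta$. Since $D_1(x+z)\le D_1(x)+\mu(z)$, its gradient lies in $\cK$ almost everywhere.

Let $D_2$ be a mollification of $D_1$, so that $\nabla D_2\in\cK$ everywhere, and put
\[
\psi(x)=(1-\gamma)D_2(x)-\eta\sqrt{1+|x|^2}.
\]
Choose $\gamma>0$ small, then the mollification scale, and then $\eta>0$. Because $0$ is an interior point of $\cK$, we can arrange that $\nabla\psi$ lies in the interior of $\cK$ everywhere, and that
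\[
(T_*-\psi)(x_1)<\inf_{\overline\Theta}\,(T_*-\psi).
\]
The function $T_*-\psi$ is lower semicontinuous and tends to infinity at infinity. It therefore attains its minimum, and it does so outside $\overline\Theta$. This contradicts Lemma \ref{lem:visc}, so $T_*=D$.

By the definition of $T_*$, a compact subset of $\{t<D(x)\}$ lies in $\{t<T^\e(x)\}$ for all small $\e$. This proves (2).

By (1) and (2), for small $\e$ the free boundary avoids any given compact subset of $\R^d\times(0,\infty)$ that is disjoint from $\{t=D(x)\}$. Conversely, let $0<\eta<D(x)$. For small $\e$ we have $w^\e(x,D(x)-\eta)=0$ and $w^\e(x,D(x)+\eta)>0$. So the free boundary passes within $\eta$ of $(x,D(x))$, and this holds locally uniformly in $x$. This proves (3). \qed

\end{document}
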